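# Purity of separated set-systems under every symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy proved purity for strongly, weakly and chord separated collections that are invariant under one particular involution. We treat every group $G$ of symmetries composed of rotations, reflections and complementation. All maximal $G$-invariant chord separated collections have the same size, which we compute, and the same permutation character. For weakly separated $k$-sets, we determine exactly which groups give the same number of orbits in all maximal invariant collections, for every admissible $k$. We also treat strong and weak separation in $2^{[n]}$. The main tool is that every link in the chord separation complex is contractible or a homotopy sphere, and that the second case occurs only for vertex sets of zonotopal tilings.

## 1. Introduction

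Two subsets $A,B$ of a cyclically ordered set *cross* if there are cyclically ordered $a,b,c,d$ with $a,c\in A\setminus B$ and $b,d\in B\setminus A$. Otherwise they are *chord separated*, or simply *separated*.

For $A,B\subseteq[n]$, write $A\rhd B$ if there are $i<j<l$ with $i,l\in A\setminus B$ and $j\in B\setminus A$. The sets are *strongly separated* if neither $A\rhd B$ nor $B\rhd A$. They are *weakly separated* if they are chord separated, $A\rhd B$ implies $|A|\le|B|$, and $B\rhd A$ implies $|B|\le |A|$. For sets of equal size, weak and chord separation coincide.

A collection is separated, in any of these senses, if its members are pairwise so. "Maximal" always means maximal by inclusion among the collections under discussion.

### Previous results

Put $s_n=1+n+\binom n2$ and $c_n=s_n+\binom n3$. Maximal strongly, weakly and chord separated collections in $2^{[n]}$ have sizes $s_n$, $s_n$ and $c_n$ respectively [LZ, DKK1, OPS, G]. Maximal weakly separated collections in $\binom{[n]}k$ have size $k(n-k)+1$ [DKK1, OPS].

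Let $A^\circ=\{n+1-i:i\in A\}$ and $A^*=[n]\setminus A^\circ$. Karpman [K] proved purity for $*$-invariant weakly separated collections in $\binom{[n]}{n/2}$. Danilov, Karzanov and Koshevoy [DKK2] extended this to $2^{[n]}$. They showed that maximal $*$-invariant chord separated collections have size $c_n$. For strong and weak separation the size is $s_n$ when $n$ is even and $s_n-(n-1)/2$ when $n$ is odd. Their sequels [DKK3, DKK4] study flips for $*$ and $\circ$.

For a rotation of order $p$, an invariant weakly separated collection of size $k(n-k)+1$ exists in $\binom{[n]}k$ if and only if $k\equiv0,\pm1\pmod p$. This is due to Pasquali, Thörnblad and Zimmermann [PTZ] for the shift by $k$, and to Chen, Galloway, Hughes and Wei [CGHW] in general. Fraser [F] gives related constructions for all rotations. These results construct particular collections, whereas ours concern all maximal ones.

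### New results

Chord separation is preserved by $\Gamma_n=D_n\times\{\pm1\}$, where $D_n$ is the dihedral group of order $2n$. The element $(\pi,+1)$ acts by $A\mapsto\pi(A)$ and is called *untwisted*. The element $(\pi,-1)$ acts by $A\mapsto[n]\setminus\pi(A)$ and is called *twisted*.

Let $G\le\Gamma_n$ and $S\subseteq [n]$. The group $G_S=\{(\pi,\varepsilon)\in G:\pi(S)=S\}$ acts on $2^S$, with complements taken in $S$. Call $S$ *rigid* if $|S|\ge3$ and the only subsets of $S$ with a separated $G_S$-orbit are the cyclic intervals of $S$. All triples are rigid. Proposition 8 lists the other rigid sets.

**Theorem A.** *Let $n\ge3$ and let $G$ be any subgroup of $\Gamma_n$. Every maximal $G$-invariant chord separated collection $\mathcal C\subseteq2^{[n]}$ satisfies*
$$|\mathcal C|=c_n-\delta(G),\qquad \delta(G)=\sum_{S\text{ maximal rigid}}\binom{|S|-1}{3}.$$
*It is the vertex set of a $G$-invariant zonotopal tiling with one tile for each maximal rigid set. The permutation character of $G$ on $\mathcal C$, and hence the number of orbits, does not depend on $\mathcal C$.*

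For cyclic groups the values are as follows. A bracketed statement equals $1$ if it is true and $0$ otherwise.

| Generator of $G$ | $\delta(G)$ |
|---|---|
| twisted reflection with at most one fixed point | $0$ |
| twisted reflection with two fixed points | $n/2-1$ |
| untwisted reflection with $t$ two-cycles | $\binom t2$ |
| untwisted rotation of order $p$ | $\frac np\binom{p-1}3$ |
| twisted rotation, $\pi$ of order $2r$ | $\frac nr\binom{r-1}3+[r\text{ odd}]\binom{n/2}2$ |
| twisted rotation, $\pi$ of odd order | $\binom{n-1}3$ |

The first row is the chord separation theorem of [DKK2].

Call $G$ *exceptional* if it is an untwisted dihedral group of order $2p\ge6$ that has orbits of both sizes $p$ and $2p$ on $[n]$.

**Theorem B.** *Let $n\ge 3$ and $0<k<n$, and let $G\le\Gamma_n$ preserve $\binom{[n]}k$. Consider the maximal $G$-invariant weakly separated collections in $\binom{[n]}k$.*

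1. *If $G$ is not exceptional, they all have the same number of orbits.*
2. *If $G$ contains no untwisted reflection, they all have the same size. For the untwisted rotation group of order $p$, with $r=k\bmod p$, this size is*
$$k(n-k)+1-[r\ne0]\,(r-1)(p-r-1).$$
3. *For every exceptional $G$, the conclusion of (1) fails at $k=3$.*

In particular, when $k\equiv0,\pm1\pmod p$, *every* rotation-invariant weakly separated collection extends to an invariant one of size $k(n-k)+1$.

**Theorem C.** *Let $G$ be any subgroup of the group generated by $\circ$ and $*$.*

1. *All maximal $G$-invariant strongly separated collections in $2^{[n]}$ have the same size and the same number of orbits.*
2. *All maximal $G$-invariant weakly separated collections in $2^{[n]}$ have the same number of orbits. If $\circ\notin G$, they also have the same size.*

All three theorems follow from Theorem 5, a description of links that involves no group. Hess and Hirsch [HH] earlier determined the homotopy types of the strong and weak separation complexes themselves.

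## 2. Setting

To include weak separation in $2^{[n]}$, we work with multisets. Fix $n\ge3$ and positive integers $m_1,\dots,m_n$. Let
$$E=\{(i,t):1\le i\le n,\ 1\le t\le m_i\},$$
placed on a circle in lexicographic order. The *colour* of $(i,t)$ is $i$. A subset of $E$ is *rainbow* if its elements have distinct colours.

Let $\mathcal B$ consist of the subsets of $E$ that meet each colour class in an initial segment. Counting elements of each colour identifies $\mathcal B$ with the lattice points of the box $\prod_i[0,m_i]$. Two members of $\mathcal B$ cross exactly when their difference has four coordinates of alternating signs. The main case is $m_1=\dots=m_n=1$, where $E=[n]$ and $\mathcal B=2^{[n]}$.

Throughout, $G\le\Gamma_n$ is assumed to preserve the multiplicities. An untwisted $g$ acts by $g(i,t)=(\pi i,t)$ and $g\cdot A=g(A)$. A twisted $g$ acts by $g(i,t)=(\pi i,m_i+1-t)$ and $g\cdot A=E\setminus g(A)$. This action preserves $\mathcal B$ and separation. Rigidity is defined as before for rainbow sets $S$, with $G_S=\{g:g(S)=S\}$.

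We prove Theorem A and the constancy assertions of Theorem B in this generality. The number $c_n$ is replaced by the number $c(E)$ of rainbow sets of size at most three.

An *interval* of $S$ always means a cyclic interval, including $\emptyset$ and $S$. The intervals are exactly the subsets that cross no subset of $S$. There are $s^2-s+2$ of them, where $s=|S|$. A two-element subset is a *side* if it is an interval and a *diagonal* otherwise. The *trace* of $T$ on $S$ is $T\cap S$. We write $Xa$ for $X\cup\{a\}$.

Put $v_i=(\cos\frac{2\pi i}n,\sin\frac{2\pi i}n,1)$, and let $v_e=v_i$ when $e$ has colour $i$. Define
$$v(A)=\sum_{e\in A}v_e,\qquad Z=\sum_{e\in E}[0,v_e].$$
The point $v(A)$ has height $|A|$. The group $G$ acts affinely on $Z$, and $(\pi,\varepsilon)$ has linear part $\varepsilon\pi$. The *axis* is the vertical line through the origin.

A *block* is a pair $(X,S)$ with $S$ rainbow, $X\cap S=\emptyset$ and $X,X\cup S\in\mathcal B$. Its *bottom* is $X$, its *type* is $S$, and its *members* are the sets $X\cup B$ with $B\subseteq S$. Their images under $v$ have as convex hull a zonotope $Z(X,S)$. Its vertices are the members for which $B$ is an interval, and the other members are called *inner*.

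Blocks with $|S|=2$ are *squares*, and blocks with $|S|=3$ are *cubes*. A *cubillage* is a complex of unit cubes of the box that $v$ maps homeomorphically onto $Z$. It is standard that each rainbow triple is the type of exactly one cube of a cubillage.

**Theorem 1** (Galashin [G]; Galashin–Postnikov [GP]). *Every separated collection in $\mathcal B$ is contained in the vertex set of a cubillage. The vertex set of any cubillage is separated and has size $c(E)$.*

When all $m_i=1$, this is the main theorem of [G]. In general, the vectors $(v_e)$ form a positroid of rank three. By [GP], every collection separated for this oriented matroid lies in the vertex set of a fine zonotopal tiling. That vertex set is separated, and its size is the number of independent sets. Its traces on a colour class form a chain. Relabelling each class along this chain puts the vertex set in $\mathcal B$ without changing the given collection.

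Any three of $v_1,\dots,v_n$ are independent, so each boundary point of $Z$ has a unique preimage in the box. Hence all cubillages have the same boundary faces. By Theorem 1, the boundary vertices are separated from every member of $\mathcal B$.

## 3. Three lemmas

For a family of sets, *the complex on* that family is the simplicial complex of its separated subcollections. The complex with no vertices is the sphere of dimension $-1$ and is not contractible.

The first lemma is standard.

**Lemma 2.** *Let $U$ be a set of vertices of a finite simplicial complex $M$. For a face $\tau$ disjoint from $U$, let $M_\tau=\{\eta\subseteq U:\eta\cup\tau\in M\}$. If $M_\tau$ is contractible for every nonempty such $\tau$, then $M\simeq M_\emptyset$.*

*Proof.* Starting from $M_\emptyset$, attach the joins $\tau*M_\tau$ in order of increasing $|\tau|$. Each is attached along $\partial\tau*M_\tau$. Both joins are contractible, so the homotopy type does not change. ∎

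For a separated collection $\mathcal T\subseteq2^S$, let $K(\mathcal T)$ be the complex on the diagonals of $S$ that are separated from every member of $\mathcal T$.

**Lemma 3.** *If $\mathcal T$ contains a non-interval, then $K(\mathcal T)$ is contractible.*

*Proof.* We use induction on the least size of a non-interval $T\in\mathcal T$. Write $K=K(\mathcal T)$.

*Case 1: some $u\in T$ has both neighbours $u^-,u^+$ outside $T$.* This includes the case $|T|=2$. Let $U$ be the set of vertices of $K$ that contain $u$. They are pairwise separated.

Let $\tau$ be a face of $K$ disjoint from $U$, possibly empty. Extend $\mathcal T\cup\tau$ to the vertex set of a cubillage for $2^S$. The types of the cubes with bottom $\emptyset$ triangulate the polygon $S$, and the edges of this triangulation are vertices of the cubillage. The diagonal $u^-u^+$ crosses $T$, so it is not used. The triangulation therefore has a diagonal at $u$. Thus $K_\tau$ is a nonempty simplex, and Lemma 2 shows that $K$ is contractible.

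*Case 2: every element of $T$ has a neighbour in $T$.* Then each $T\setminus\{t\}$ with $t\in T$ is again a non-interval. Let $U$ consist of those sets $T\setminus\{t\}$ that are separated from $\mathcal T$. They are pairwise separated and have size at least three. Let $M$ be the complex on $U$ together with the vertices of $K$.

For any face $\tau$ of $K$, possibly empty, extend $\mathcal T\cup\tau$ to the vertex set of a cubillage. The vertex $T$ is not the lowest point of the zonotope, so it has a descending edge. Hence some member of $U$ is separated from $\tau$, and $M_\tau$ is a nonempty simplex. By Lemma 2, $M$ is contractible.

Now apply Lemma 2 with the vertex set of $K$ in place of $U$. For each nonempty $\eta\subseteq U$, the relevant complex is $K(\mathcal T\cup\eta)$. It is contractible by induction. Hence $K\simeq M$. ∎

Let $\Lambda(S)$ be the complex on all non-intervals of $S$, where $|S|\ge3$. The complex $K(\emptyset)$ is the boundary of the dual associahedron. Lemmas 2 and 3 therefore give
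$$\Lambda(S)\simeq K(\emptyset)\cong\mathbb S^{|S|-4}.\tag{1}$$

The *frame* of a block $(X,S)$ with $|S|\ge3$ consists of the sets $X\cup I$, where $I$ is an interval of $S$ with $|I|\le2$.

**Lemma 4.** *Let $T$ be separated from the frame of $(X,S)$.*

(a) *For a diagonal $D$ of $S$, the set $T$ crosses $X\cup D$ if and only if $T\cap S$ crosses $D$.*

(b) *If $T\cap S$ is an interval, then $T$ is separated from every member of $(X,S)$.*

(c) *If $T\cap S$ is not an interval and $T$ is separated from $X\cup I$ for every interval $I$, then $T\setminus S=X$.*

*Proof.* (a) The "if" direction is clear. Suppose $T$ crosses $Xab$, where $D=\{a,b\}$. The crossing uses both $a$ and $b$, since otherwise it is a crossing with $Xa$ or $Xb$. So $a,b\notin T$, and the two open arcs between $a$ and $b$ contain elements $y$ and $y'$ of $T\setminus X$.

If $y\notin S$, it lies between consecutive elements $u,u'$ of $S$. One of them belongs to $T$, since otherwise $u,y,u',y'$ is a crossing with $Xuu'$. That element differs from $a$ and $b$, so it can replace $y$. Treating $y'$ in the same way gives a crossing inside $S$.

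(b) A crossing with $X\cup B$ uses at most two elements of $B$. It is therefore a crossing with $X\cup D$ for some $D\subseteq B$ with $|D|\le2$. By hypothesis $D$ is a diagonal, and this contradicts (a).

(c) Choose cyclically ordered $a,b,c,d\in S$ with $a,c\notin T$ and $b,d\in T$.

Suppose $e\in T\setminus(X\cup S)$. By symmetry, we may assume that $e$ and $b$ are on the same side of the chord $ac$. Let $I$ be the interval of $S$ from $a$ to $c$ through $b$. Then $a,e,c,d$ is a crossing with $X\cup I$.

Suppose $e\in X\setminus T$. We may assume that $e$ and $a$ are on the same side of $bd$. Then $e,b,c,d$ is a crossing with $Xc$. ∎

## 4. Links

Let $\mathcal C\subseteq\mathcal B$ be separated. Its *link* $L(\mathcal C)$ is the complex on the members of $\mathcal B\setminus\mathcal C$ that are separated from $\mathcal C$. A block $(X,S)$ with $|S|\ge3$ is a *cell* of $\mathcal C$ if

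(i) $T\cap S$ is an interval for every $T\in\mathcal C$, and

(ii) $X\cup I\in\mathcal C$ for every interval $I$ of $S$.

**Theorem 5.** *Suppose $L=L(\mathcal C)$ is not contractible. Then:*

1. *Each rainbow triple is contained in the type of exactly one cell.*
2. *The zonotopes of the cells form a face-to-face tiling of $Z$ with vertex set $\mathcal C$.*
3. *The vertices of $L$ are the inner members of the cells, and $L$ is the join of the corresponding complexes $\Lambda(S)$.*

*In particular, by (1), $L$ is homotopy equivalent to a sphere.*

*Proof.* The collection $\mathcal C$ contains all boundary vertices, because a missing one would be a cone point of $L$.

**Step 1.** *If $\mathcal C$ contains the frame of $(X,S)$ but no set $X\cup D$ with $D$ a diagonal, then $(X,S)$ is a cell.*

Let $U$ be the set of vertices of $L$ of the form $X\cup D$ with $D$ a diagonal. For a face $\tau$ disjoint from $U$, Lemma 4(a) identifies $L_\tau$ with $K(\mathcal T_\tau)$, where $\mathcal T_\tau$ is the collection of traces of $\mathcal C\cup\tau$ on $S$. If (i) fails, all these complexes are contractible by Lemma 3. Then $L$ is contractible by Lemma 2. So (i) holds.

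Suppose $Y=X\cup I\notin\mathcal C$ for an interval $I$. By Lemma 4(b), $Y$ is a vertex of $L$. Apply Lemma 2 to $U\cup\{Y\}$, and let $\tau$ be a face disjoint from this set. If $Y$ is separated from $\tau$, then $L_\tau$ is a cone with apex $Y$. Otherwise, by Lemma 4(b), some member of $\tau$ has a non-interval trace on $S$. Then $L_\tau\cong K(\mathcal T_\tau)$ is contractible by Lemma 3. Again $L$ would be contractible, so (ii) holds.

**Step 2.** *Let $(X,S)$ be a cell, and suppose all members of $\mathcal C$ have interval traces on $R\subseteq E$. Then*
$$|R\cap S|\ge3\ \Longrightarrow\ R\subseteq S.\tag{2}$$

The sets $X\cup I$ realize all eight traces on a triple in $R\cap S$, and they agree on any $e\in R\setminus S$. If such an $e$ existed, one of these sets would alternate on the resulting four points of $R$. This proves (2).

So two cells whose types share a triple have the same type. They also have the same bottom. Indeed, if their bottoms differed at $e$, then $\mathcal C$ would realize all sixteen traces on the triple together with $e$, and two of those traces cross. Thus the types of distinct cells share at most two elements.

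**Step 3.** *Let $Q$ be a cubillage whose vertex set contains $\mathcal C$. Then every cube of $Q$ is covered, meaning that all its members are members of one cell.*

First suppose a cube of $Q$ contains an inner member $A$ of a cell $(X,S)$. If its type contained some $e\notin S$, then the vertex $A\triangle\{e\}$ would contradict Lemma 4(c). So such a cube is covered.

Suppose there is an uncovered cube, and choose one, $(Y,R)$, with $|Y|$ least. The types of the cubes with bottom $Y$ are inscribed triangles with noncrossing sides. Consider those that can be reached from $R$ through shared sides using only uncovered cubes. They triangulate a convex polygon with some vertex set $S$, and $(Y,S)$ is a block.

Let $D$ be a side of $S$. We claim that all members of the square $(Y,D)$ belong to $\mathcal C$. This is clear for a boundary square. Otherwise the square is shared by one of our uncovered cubes and a second cube. The second cube has bottom $Y$ or a smaller bottom. It is covered, by the choice of $S$ in the first case and by the minimality of $|Y|$ in the second. So the members of the square are members of a cell. They are not inner, since they lie in an uncovered cube. The claim follows from (ii).

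Thus $\mathcal C$ contains the frame of $(Y,S)$. Cut the polygon $S$ along all diagonals $D$ with $Y\cup D\in\mathcal C$. None of them crosses a side of $R$, so $R$ lies in a single piece $S'$. By Step 1, $(Y,S')$ is a cell. It covers $(Y,R)$, a contradiction.

**Step 4: conclusion.** Steps 2 and 3 prove assertion 1 and show that the cells cover $Z$.

Any member of $\mathcal B$ separated from $\mathcal C$ is a vertex of some cubillage as in Step 3, so it is a member of a cell. Non-inner members of cells belong to $\mathcal C$ by (ii). Inner members are vertices of $L$ by (i) and Lemma 4(b).

Let $(X,S)$ and $(X',S')$ be distinct cells. Since $|S\cap S'|\le2$, each member of $(X',S')$ has the same trace on $S$ as some set $X'\cup I'\in\mathcal C$. That trace is an interval. So the two cells have no inner member in common, and by Lemma 4(b) all members of one are separated from all members of the other. This proves assertion 3.

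Finally, let $\square,\square'\subset\mathbb R^n$ be the unit boxes spanned by these two cells. Suppose $x\in\square$ and $x'\in\square'$ satisfy $v(x)=v(x')$ and $x\ne x'$. Then $x-x'$ is a nonzero linear dependence among the $v_i$, so it has four coordinates of alternating signs. Round $x$ up and $x'$ down where $x_i>x_i'$, and the other way elsewhere. This gives crossing members of the two cells, which is impossible.

Hence the preimage of $Z(X,S)\cap Z(X',S')$ in either box is the face $\square\cap\square'$. The intersection is therefore a face of both zonotopes. This proves assertion 2. ∎

## 5. Proof of Theorem A

The following fixed-point argument is classical; compare [O].

**Lemma 6.** *If $G\le\Gamma_n$ acts simplicially on a finite contractible complex $L$, then it preserves a nonempty face.*

*Proof.* The untwisted rotations in $G$ form a cyclic normal subgroup $N$ of index $1$, $2$ or $4$. After barycentric subdivision, fixed sets are subcomplexes. The Hopf trace formula for a generator of $N$ gives $\chi(L^N)=1$. Since $G/N$ is a $2$-group, $\chi(L^G)\equiv\chi(L^N)\pmod2$. So $G$ has a fixed point, and the smallest face containing it is invariant. ∎

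Let $\mathcal C$ be a maximal $G$-invariant separated collection. Its link has no nonempty invariant face, so it is not contractible, and Theorem 5 applies. The group $G$ permutes the cells. A cell is determined by its type $S$, so its stabilizer is $G_S$.

**Lemma 7.** *The types of the cells are exactly the maximal rigid sets.*

*Proof.* Let $(X,S)$ be a cell. Suppose a non-interval $B\subset S$ has a separated $G_S$-orbit. By Theorem 5(3), the $G$-orbit of $X\cup B$ is then an invariant face of $L(\mathcal C)$. This is impossible, so $S$ is rigid.

Conversely, let $R$ be rigid. The traces of $\mathcal C$ on $R$ form a $G_R$-invariant separated collection, so they are intervals. By Theorem 5(1) and implication (2), $R$ is contained in the type of a cell. No such type contains another, and the lemma follows. ∎

**Size.** By Theorem 1, each maximal face of $\Lambda(S)$ has $c_s-(s^2-s+2)=\binom{s-1}3$ vertices, where $s=|S|$. Adding a maximal face of $L(\mathcal C)$ to $\mathcal C$ gives a maximal separated collection. Hence $|\mathcal C|=c(E)-\delta(G)$.

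**Character.** We filter functions by degree, as Varchenko and Gelfand do [VG]. Put $\xi_e(A)=1$ if $e\in A$ and $\xi_e(A)=-1$ otherwise, and let $\xi_R=\prod_{e\in R}\xi_e$. Let $\mathcal P$ be the vector space with basis the monomials $\xi_R$, for rainbow $R$ with $|R|\le2$. The group $G$ acts on it by signed permutations.

For each maximal rigid $S$, let $N_S$ be the space of functions on the intervals of $S$, modulo polynomials of degree at most two. Restriction to $\mathcal C$, and then to the vertices of each cell, gives equivariant maps with zero composite:
$$0\longrightarrow\mathcal P\longrightarrow\mathbb R^{\mathcal C}\longrightarrow\bigoplus_S N_S\longrightarrow0.\tag{3}$$
We show that this sequence is exact.

Every rainbow $R$ with $|R|\le2$ is the type of a face of the tiling. The alternating sum over the vertices of that face kills $\xi_{R'}$ unless $R'\supseteq R$, and it does not kill $\xi_R$. So the first map is injective. The same argument on a single cell gives
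$$\dim N_S=(s^2-s+2)-1-s-\binom s2=\binom{s-1}2.$$

For each four-element subset of $S$, the indicator polynomial of an alternating trace vanishes on intervals. This expresses each squarefree quartic monomial through terms of lower degree. So the cubic monomials span $N_S$. For a triple $R\subseteq S$, the image of $\xi_R$ in $N_{S'}$ is zero whenever $S'\ne S$. So the second map is surjective.

Finally, Theorem 5(1) and the size formula give
$$|\mathcal C|-\dim\mathcal P=\sum_S\left(\binom s3-\binom{s-1}3\right)=\sum_S\binom{s-1}2.$$
Hence (3) is exact. Its two outer representations do not depend on $\mathcal C$, so neither does the character of $\mathbb R^{\mathcal C}$. This proves Theorem A. ∎

## 6. The rigid sets

**Proposition 8.** *Let $S$ be rainbow with $s=|S|\ge4$, and put $H=G_S$. Then $S$ is rigid if and only if one of the following holds.*

- (R1) *The untwisted elements of $H$ act transitively on $S$.*
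- (R2) *$s=4$, and some element of $H$, acting on $2^S$, exchanges the two diagonals.*
- (R3) *Every point of $S$ is fixed by a twisted element of $H$.*
- (R4) *$s=6$, and $H$ contains the twisted half-turn and a twisted reflection fixing two points of $S$.*

*Moreover, if $S$ is rigid and $H$ is untwisted, then either $H$ is transitive on $S$, or $s=4$ and $H$ is generated by a reflection without fixed points in $S$.*

*Proof of necessity.* Let $W$ be the space of functions $h:S\to\mathbb R$ with $h(g(e))=\varepsilon h(e)$ for all $g=(\pi,\varepsilon)\in H$. Its dimension is the number $o$ of orbits in $S$ whose points are fixed by no twisted element.

Given $h\in W$, consider the sets $\{e\in S:\lambda(v_e)>h(e)\}$, where $\lambda$ is linear and $\lambda(v_e)\ne h(e)$ for all $e$. They form an $H$-invariant collection. It is separated, because the difference of two linear functions cannot alternate in sign on four of the $v_e$.

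Suppose $h$ is not of the form $e\mapsto\lambda(v_e)$. Then it already fails to be so on some four points. On these points a suitable $\lambda-h$ alternates in sign, so the collection contains a non-interval. Rigidity therefore forces $o=d$, where $d$ is the dimension of the subspace of $\mathbb R^3$ fixed by all the maps $\varepsilon\pi$.

- If $d=3$, then $H$ is trivial and $s=3$, which is excluded.
- If $d=2$, then $H$ is generated by an untwisted reflection or by the twisted half-turn. The set $S$ consists of two orbits of size two, and (R2) holds.
- If $d=1$ and $H$ is untwisted, then (R1) holds.
- If $d=1$ and $H$ has a twisted element, then the fixed line is horizontal. The nontrivial elements that can fix it are one untwisted reflection, the twisted half-turn, and one twisted reflection $g$. So $H$ is $\{1,g\}$ or contains all three. The set $S$ is one orbit together with at most two fixed points of $g$. This gives (R2) or (R4).
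- If $d=0$, then (R3) holds.

The last assertion of the proposition follows from this list.

*Proof of sufficiency.* Case (R2) is immediate. So is the case where $H$ contains complementation, since a non-interval crosses its complement.

For (R1) and the rest of (R3), apply Theorem A to $2^S$ and $H$. Let $\mathcal C$ be any maximal invariant collection. An initial open segment of the axis lies in the relative interior of a face $(\emptyset,R)$ of its tiling. Here $R\in\mathcal C$ is nonempty and invariant under all untwisted elements. It suffices to show $R=S$, because then $\mathcal C$ consists of intervals.

In case (R1) this is clear. In case (R3), the twisted reflections through two neighbouring points compose to the untwisted rotation by two steps. So either $R=S$, or $s$ is even and $R$ consists of alternate points. In the latter case, one of these twisted reflections sends $R$ to its complement, which crosses $R$. So $R=S$.

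In case (R4), identify $S$ with $\mathbb Z/6$ so that the reflection is $i\mapsto-i$. The sets $\{0,3,1,4\}$, $\{0,3,1,5\}$ and $\{0,3,2,5\}$ are rigid by (R2). Consecutive ones share a triple, so all three lie in one maximal rigid subset of $S$. That subset is $S$ itself. ∎

This gives the table in Section 1. For a cyclic group not containing complementation, the maximal rigid sets of size at least four are:

- the orbits of the untwisted rotation subgroup, if its order is at least four;
- the unions of two two-cycles of an untwisted reflection or of the twisted half-turn;
- the two fixed points of a twisted reflection together with one of its two-cycles.

If the group contains complementation, then $[n]$ itself is rigid.

## 7. Proof of Theorem B

Let $0<k<|E|$, and assume that $G$ is untwisted or $k=|E|/2$. In this section "constant" means depending only on the multiplicities, $G$ and $k$. Following [G], we cut tilings by horizontal planes.

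**Lemma 9.** *The number $\kappa$ of $k$-element vertices of a cubillage is constant.*

When all $m_i=1$, we have $\kappa=k(n-k)+1$ by [G].

*Proof.* Let $t_h$ be the number of cubes whose bottom has size $h$. For $0<h<|E|$, the section at height $h$ is a triangulated polygon whose vertices are the $h$-element vertices. It has $t_{h-1}$ triangles $(Xa,Xb,Xc)$ and $t_{h-2}$ triangles $(Xbc,Xac,Xab)$. Both kinds are listed counterclockwise when $a<b<c$.

Give the directed edge $Ya\to Yb$ weight $+1$ if $a<b$ and $-1$ otherwise. The two kinds of triangle have boundary weights $+1$ and $-1$. Thus $t_{h-1}-t_{h-2}$ is the weight of the polygon's boundary, which does not depend on the cubillage. Since $t_{-1}=0$, no $t_h$ depends on the cubillage. Euler's formula finishes the proof. ∎

Let $\mathcal W$ be a maximal $G$-invariant separated collection of $k$-element members of $\mathcal B$. Extend it to a maximal $G$-invariant separated collection $\mathcal C\subseteq\mathcal B$. Then $\mathcal W$ consists of all $k$-element members of $\mathcal C$.

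For a face $(X,S)$ of the tiling of $\mathcal C$, put $s=|S|$ and $j=k-|X|$. Call the face *cut* if $0<j<s$. Its section at height $k$ then has vertices $X\cup I$, where $I$ runs over the intervals of size $j$.

### Fixed members

Let $f(g)$ be the number of members of $\mathcal W$ fixed by $g$.

*The identity.* Complete $\mathcal C$ to a maximal separated collection. By Theorem 5(3), each cut cell supplies $j(s-j)+1-s$ new sets of size $k$. So
$$f(1)=\kappa-\sum_{\text{cut cells}}(j-1)(s-j-1).\tag{4}$$

*Twisted elements.* All members of $\mathcal C$ fixed by a twisted $g$ have size $|E|/2=k$. So $f(g)$ is constant by Theorem A.

*Untwisted rotations.* Let $p$ be the order of the group of untwisted rotations in $G$, and let $z$ be the point of the axis at height $k$. Each of the $p-1$ nontrivial rotations has $f(g)=\alpha$, where $\alpha=[z\text{ is a vertex of the tiling}]$.

*Untwisted reflections.* For such a $\sigma$, let $\phi_\sigma(S)$ be the number of its fixed points in $S$. We claim that
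$$f(\sigma)=\text{const}+\sum_{\text{cut cells},\ \sigma(S)=S}[j\text{ even}]\,\bigl(1-\phi_\sigma(S)\bigr).\tag{5}$$

The mirror of $\sigma$ meets the section of $Z$ in a segment. The tiling divides this segment into pieces. There is one piece for each invariant cut cell, and one for each cut square lying in the mirror. Each endpoint of a piece is either a fixed member of $\mathcal W$ or the midpoint of an edge $Ya,Yb$ with $b=\sigma(a)$.

The number of endpoints of a piece that are vertices is the number of $\sigma$-fixed intervals of size $j$ in $S$. This number is $\phi_\sigma(S)$ for odd $j$ and $2-\phi_\sigma(S)$ for even $j$. Therefore
$$2f(\sigma)=\text{const}+\sum_{\text{pieces}}\Bigl(\phi_\sigma(S)+2\,[j\text{ even}]\bigl(1-\phi_\sigma(S)\bigr)\Bigr),$$
where the constant comes from the two ends of the segment.

It remains to show that $\sum\phi_\sigma(S)$ is constant. Let $i$ be a colour fixed by $\sigma$, and traverse the segment in the horizontal direction of $v_i$. The number of elements of colour $i$ is well defined at every endpoint of a piece. It is unchanged across a piece whose type omits colour $i$. Across any other piece it rises by one. Indeed, the $j$-subsets of $S$ farthest in this direction contain the element of colour $i$, and those farthest in the opposite direction do not.

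So the number of pieces whose type contains colour $i$ is determined by the two ends of the segment, which lie on the boundary of $Z$. Summing over the fixed colours proves (5).

### Counting orbits

By Burnside's lemma,
$$|G|\cdot|\mathcal W/G|=\text{const}+(p-1)\alpha+\sum_{\text{cut cells}}w(X,S),\tag{6}$$
where
$$w(X,S)=-(j-1)(s-j-1)+[j\text{ even}]\sum_\sigma\bigl(1-\phi_\sigma(S)\bigr)$$
and $\sigma$ runs over the untwisted reflections in $G_S$. There are three kinds of cell.

(a) *$G_S$ contains a twisted element.* The centre of the cell has height $k$, so the cell is cut and $j=s/2$. By Lemma 7, these cells contribute a constant to both (4) and (6).

(b) *$G_S$ is trivial or generated by an untwisted reflection.* By Proposition 8, either $s=3$, or $s=4$ and the reflection has no fixed point in $S$. In both cases $w=0$ when the cell is cut.

(c) *$G_S$ is untwisted and contains a nontrivial rotation.* The bottom and top of the cell lie on the axis. If the cell is cut, it contains $z$ in its interior. Since $G$ fixes $z$, we then have $G_S=G$.

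If $p=1$, this shows that (6) is constant. Assume $p\ge2$, and let $F=(X,S)$ be the face containing $z$ in its relative interior. It is $G$-invariant, so $p$ divides both $|X|$ and $s$.

*Suppose $G$ has a twisted element.* Then no cell of kind (c) is cut, and $z$ is the only $G$-fixed point of $Z$. If some maximal rigid set is $G$-invariant, its cell has centre $z$, and $\alpha=0$. Otherwise $F$ is a vertex and $p\mid k$, or $F$ is a square, $p=2$ and $k$ is odd. In each case $\alpha$ is determined by $G$ and $k$. So (6) is constant.

*Suppose $G$ is untwisted.* The set $S$ is empty or a single orbit. This is clear for $s\le3$ and follows from Proposition 8 otherwise. Put $r=k\bmod p$. Then $j\equiv r\pmod p$. Writing $w(F)=0$ if $F$ is not a cell, we have
$$(p-1)\alpha+w(F)=-(r-1)(p-r-1)-2p\,\ell,\tag{7}$$
where
$$\ell=\begin{cases}0&\text{if } s=0\text{ or }s=p,\\[2pt] \left\lfloor\dfrac{\min(j,2p-j)-1}{2}\right\rfloor&\text{if } s=2p.\end{cases}$$

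We check (7) in each case.

- If $s=0$, then $r=0$ and $\alpha=1$.
- If $s=p$, then $j=r$ and the sum over $\sigma$ vanishes. Either there are no reflections, or there are $p$ of them and each point of $S$ is fixed by exactly one.
- If $s=2p$, then $w(F)=-(j-1)(2p-j-1)+p\,[j\text{ even}]$. This gives (7) for $j\le p$, and both sides are unchanged under $j\mapsto2p-j$.

If all orbits of $G$ on the colours have size $p$, then $\ell=0$. The same holds if $p=2$. If all orbits have size $2p$, then $2p$ divides $|X|$, so $\ell$ is determined by $k\bmod2p$. This covers all non-exceptional groups and proves B(1).

For B(2), suppose $G$ has no untwisted reflection. Cells of kind (b) are then cubes and contribute nothing to (4). A cell of kind (c) is cut exactly when $G$ is an untwisted rotation group, $p\ge3$ and $r\ne0$. That cell is unique and has $s=p$ and $j=r$. Formula (4) gives B(2).

### Exceptional groups

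Let all $m_i=1$, let $G$ be exceptional, and let $k=3$. For any orbit $O\subset[n]$, the three-element intervals of $O$ form an invariant separated collection. Extend it to $\mathcal W$ and $\mathcal C$ as above.

The face containing an initial open segment of the axis is an invariant cell $(\emptyset,O')$, because its type has size at least $p\ge3$. Here $O'$ is an orbit, and $O'\in\mathcal C$. Suppose $O'\ne O$. An open arc between consecutive points of $O'$ contains at most one point of each rotation orbit, and hence at most two points of $O$. So $O'$ crosses every triple in $O$, a contradiction. Thus $O'=O$.

If $|O|=p$, then $\ell=0$. If $|O|=2p$, then $j=3$ and $\ell=1$. By (6) and (7), the two resulting maximal collections differ by exactly one in their number of orbits. This proves B(3). ∎

## 8. Proof of Theorem C

The case $n=1$ is trivial, so let $n\ge2$.

*Strong separation.* For $A\subseteq[n]$, put $\widehat A=A\cup\{n+i:i\in[n]\setminus A\}$. These are exactly the subsets of $[2n]$ fixed by the twisted half-turn $\theta$. Any other $n$-subset contains an antipodal pair and misses another, so it crosses its image under $\theta$.

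Record the elements of $A\setminus B$ and $B\setminus A$, in order, as a word $u$ in the signs $+$ and $-$. The corresponding cyclic word for $\widehat A$ and $\widehat B$ is $u$ followed by $-u$. It has at most two sign changes exactly when $u$ has at most one. Hence $A,B$ are strongly separated if and only if $\widehat A,\widehat B$ are separated.

Under this map, complementation corresponds to complementation, and $\circ$ corresponds to the reflection $i\mapsto n+1-i$ modulo $2n$. So $G$-invariant strongly separated collections correspond to $\langle G,\theta\rangle$-invariant separated collections in $\binom{[2n]}n$. Theorem B(1) shows that the maximal ones have the same number of orbits. The size of a maximal one is the number of $\theta$-fixed members of any maximal invariant extension to $2^{[2n]}$. This number is constant by Theorem A.

*Weak separation.* We use a multiset form of the usual padding construction; compare [OPS]. Take $n+1$ colours with multiplicities $(1,\dots,1,n)$. Add to each $A\subseteq[n]$ the first $n-|A|$ elements of colour $n+1$. This is a bijection from $2^{[n]}$ onto the $n$-element members of $\mathcal B$.

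If $|A|>|B|$, the padded sets have a crossing that uses colour $n+1$ exactly when $A\rhd B$. So weak separation becomes separation. Complementation corresponds to complementation, and $\circ$ corresponds to the reflection fixing colour $n+1$. The group is not exceptional, and the results of Section 7 give C(2). ∎

**Example.** Take $G=\{1,\circ\}$. The linear intervals of $[n]$, including $\emptyset$, form an invariant strongly separated collection of size $s_n$ with $\lceil n/2\rceil+1$ fixed members. So every maximal $\circ$-invariant strongly separated collection has size $s_n$. Every maximal $\circ$-invariant weakly separated collection has $(s_n+\lceil n/2\rceil+1)/2$ orbits.

The weakly separated collections can have different sizes. For $n=4$, the collection
$$\{\emptyset,\,1,\,4,\,12,\,34,\,14,\,23,\,123,\,234,\,1234\}$$
is maximal $\circ$-invariant. The only further sets weakly separated from it are $13$ and $24=13^\circ$, and these cross. It has size $10$, while $s_4=11$. So the hypothesis $\circ\notin G$ in C(2) cannot be dropped.

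## References

- [CGHW] V. Chen, P. Galloway, J. Hughes, L. Wei, *Exact Lagrangian fillings of twist-spun torus links*, arXiv:2509.19095.
- [DKK1] V. Danilov, A. Karzanov, G. Koshevoy, *On maximal weakly separated set-systems*, J. Algebraic Combin. 32 (2010), 497–531.
- [DKK2] V. Danilov, A. Karzanov, G. Koshevoy, *The purity phenomenon for symmetric separated set-systems*, arXiv:2007.02011.
- [DKK3] V. Danilov, A. Karzanov, G. Koshevoy, *Flips in symmetric separated set-systems*, arXiv:2102.08974.
- [DKK4] V. Danilov, A. Karzanov, G. Koshevoy, *Higher Bruhat orders of types B and C*, arXiv:2107.09462.
- [F] C. Fraser, *Cyclic symmetry loci in Grassmannians*, arXiv:2010.05972.
- [G] P. Galashin, *Plabic graphs and zonotopal tilings*, Proc. London Math. Soc. 117 (2018); arXiv:1611.00492.
- [GP] P. Galashin, A. Postnikov, *Purity and separation for oriented matroids*, Mem. Amer. Math. Soc. (2023); arXiv:1708.01329.
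- [HH] D. Hess, B. Hirsch, *On the topology of weakly and strongly separated set complexes*, arXiv:1110.0880.
- [K] R. Karpman, *The purity conjecture in type C*, Algebr. Comb. 3 (2020), 1401–1416.
- [LZ] B. Leclerc, A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85–108.
- [O] R. Oliver, *Fixed-point sets of group actions on finite acyclic complexes*, Comment. Math. Helv. 50 (1975), 155–177.
- [OPS] S. Oh, A. Postnikov, D. Speyer, *Weak separation and plabic graphs*, Proc. London Math. Soc. 110 (2015); arXiv:1109.4434.
- [PTZ] A. Pasquali, E. Thörnblad, J. Zimmermann, *Existence of symmetric maximal noncrossing collections of k-element sets*, arXiv:1808.03556.
- [VG] A. Varchenko, I. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987), 255–270.
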